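\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Proof of the Tight Ramsey Bound\\ for Multiple Copies of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph without isolated vertices and let $nH$ consist of $n$ vertex disjoint copies of $H$. Burr, Erd\H{o}s and Spencer proved in 1975 that the Ramsey number of $nH$ equals $(2|H|-\alpha(H))n+c(H)$ for all large $n$. Buci\'c and Sudakov showed that it suffices for $n$ to be exponential in $|H|$, which is essentially best possible. We give a short and elementary proof of their theorem, valid for all $n\ge 2^{55|H|}$. It reduces the problem to an asymmetric one and uses a single power of a path as an absorber. The only outside result it needs is the Erd\H{o}s--Szekeres bound.
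\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{ramsey}, for every graph $G$ there is a least integer $r(G)$ such that a monochromatic copy of $G$ appears whenever the edges of $K_{r(G)}$ are coloured red and blue. Exact formulas for these \emph{Ramsey numbers} are rare. One of the oldest concerns the disjoint union $nH$ of $n$ copies of a fixed graph $H$, and is due to Burr, Erd\H{o}s and Spencer. We write $|H|$ for the order of $H$ and $\alpha(H)$ for its independence number.

\begin{thm}[\cite{bes}]\label{thm:bes}
If $H$ has no isolated vertices, then $r(nH)-(2|H|-\alpha(H))n$ takes the same value for all sufficiently large $n$.
\end{thm}

Their proof shows that this difference is bounded below and eventually non-increasing, so it does not say when the final value is reached. Burr \cite{burr} obtained a threshold which is triple exponential in $|H|$. Buci\'c and Sudakov \cite{bs} brought it down to a single exponential, and observed that cliques do not allow anything better, up to the constant in the exponent.

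\begin{thm}[\cite{bs}]\label{thm:main}
There is an absolute constant $C$ with the following property. For every $k$-vertex graph $H$ without isolated vertices there is an integer $c=c(H)$ such that, for all $n\ge 2^{Ck}$,
\[ r(nH)=(2k-\alpha(H))n+c. \]
\end{thm}

Sulser and Truji\'c \cite{st} later lowered the threshold for sparse graphs by designing more efficient absorbers, and Freschi, Martin and Treglown \cite{fmt} studied versions with more colours and in random graphs. As far as we know, the original proof has remained the only proof of Theorem~\ref{thm:main} for general $H$. It has two main parts. The first is a clique tiling lemma for graphs of large minimum degree, which combines local absorbers, random sampling and Montgomery's robustly matchable bipartite graph \cite{montgomery}. The second is a structure theorem for critical colourings, reached through several rounds of cleaning.

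We prove Theorem~\ref{thm:main}, with $C=55$, without either part. Apart from one count of cliques, the proof consists of greedy choices and the pigeonhole principle.

The theorem will follow from two statements about families of graphs. For families $\cG$ and $\cF$, let $r(\cG,\cF)$ be the least $N$ such that every red/blue colouring of $K_N$ contains a red member of $\cG$ or a blue member of $\cF$. Let $n\cF$ be the family of disjoint unions of $n$ members of $\cF$, with repetition allowed. Let $\cC(H)$ be the family of connected components of $H$, and let $\cD(H)$ be the family of graphs $H-I$, where $I$ is a maximal independent set of $H$. The first statement turns the symmetric problem into one in which only one colour asks for many copies.

\begin{thm}\label{thm:reduction}
If $H$ is a $k$-vertex graph without isolated vertices and $n\ge 2^{55k}$, then
\[ r(nH)=kn-1+r\big(n\cD(H),\cC(H)\big). \]
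\end{thm}

The second says that the answer to any problem of this kind soon becomes linear.

\begin{thm}\label{thm:asym}
Let $\cG$ and $\cF$ be non-empty families of graphs of order between $1$ and $k$, where every member of $\cG$ has an edge. Let $s$ be the least order of a member of $\cF$. Then there is an integer $0\le b<2^{5k}$ such that, for all $n\ge 2^{25k}$,
\[ r(\cG,n\cF)=sn+b. \]
\end{thm}

Several ingredients come from earlier work. Removing pairs of overlapping red and blue copies of $H$ is the idea of Burr, Erd\H{o}s and Spencer \cite{bes}. Comparing a critical colouring with one made of cliques and a small exceptional set goes back to Burr \cite{burr} and is central to \cite{bs}. The colourings behind Theorem~\ref{thm:reduction} are of the type described in those two papers, and its formula is their formula for $r(G,nH)$, proved there for small $G$, with $G=nH$ substituted. Our greedy treatment of leftover vertices follows the asymmetric argument of \cite{bs}, and absorbing paths were introduced by R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}.

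The simplification comes from two further observations. First, a power of a path can still be tiled after any set of its even-numbered vertices is deleted, so it is already an absorber. Second, a blue absorber can be placed on vertices which the red tiling does not use. Whatever it fails to absorb in blue can then be completed, using the same absorber, to red copies of $H$.

\section{Preliminaries}

We always work in a complete graph whose edges are coloured red and blue. Copies of graphs need not be induced, and ``disjoint'' means vertex disjoint. Throughout, $k\ge2$ is an integer and
\[ q=2^{5k}. \]
The Erd\H{o}s--Szekeres bound \cite{es} gives $r(K_x,K_y)\le 2^{x+y}$ for all $x,y\ge 1$. This implies the first of the following facts, and the second follows from the first by removing copies one at a time.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:clique} A set of at least $q$ vertices with no red $K_k$ contains a blue $K_{4k}$.
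\item\label{F:greedy} If $1\le |F|\le k$, then a set with no red $K_k$ can be partitioned into blue copies of $F$ and fewer than $q$ further vertices.
\end{enumerate}
A \emph{blue $j$-path} is a sequence of distinct vertices in which any two vertices at most $j$ positions apart are joined in blue, that is, a blue $j$-th power of a path. Cutting a $k$-path into intervals gives a third fact.
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F:cut} If $1\le |F|\le k$ and a set $A$ can be partitioned into a blue $k$-path and blue copies of $F$, then $A$ contains $\lfloor |A|/|F|\rfloor$ disjoint blue copies of $F$.
\end{enumerate}

Our first lemma supplies long powers of paths. Up to the constant in the exponent, it is a special case of results of Gir\~ao, Janzer and Janzer \cite{gjj} and of Dragani\'c and Sudakov \cite[Theorem 1.5]{ds}. This case has a quick direct proof. As in \cite{ds}, we count cliques by the averaging argument of Erd\H{o}s \cite{erdos}. We then use the folklore greedy argument for finding a tight path in a hypergraph.

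\begin{lem}\label{lem:path}
Let $\ell$ be a positive integer. Any set $S$ of at least $q^2\ell$ vertices with no red $K_k$ contains a blue $2k$-path on $\ell$ vertices.
\end{lem}

\begin{proof}
Let $u=|S|$ and let $t_j$ be the number of blue copies of $K_j$ in $S$. By \ref{F:clique}, every $q$-subset of $S$ contains a blue $K_{4k}$, so
\[ t_{4k}\ge \frac{\binom{u}{q}}{\binom{u-4k}{q-4k}}=\frac{\binom{u}{4k}}{\binom{q}{4k}}\ge \Big(\frac uq\Big)^{4k}\ge \ell^{2k}u^{2k}>\ell^{2k}t_{2k}. \]
Hence $t_{j+1}>\ell t_j$ for some $j$ with $2k\le j<4k$.

Start with the family of all blue copies of $K_{j+1}$ in $S$. As long as some $j$-set lies in at least one but at most $\ell$ members of the family, discard those members. Such a $j$-set is a blue clique and is treated only once, so at most $\ell t_j<t_{j+1}$ members are discarded. We end with a non-empty family in which every $j$-subset of a member lies in more than $\ell$ members.

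List the vertices of one member in any order. While the list has fewer than $\ell$ vertices, we can append a new vertex which forms a member together with the last $j$ vertices. Since $j\ge 2k$, the first $\ell$ vertices of the final list form a blue $2k$-path.
\end{proof}

An \emph{$H$-tie} is a pair consisting of a red and a blue copy of $H$ with exactly $\alpha(H)$ common vertices. The next lemma is the usual way of finding one; compare \cite[Lemma 6]{bs}.

\begin{lem}\label{lem:tie}
Let $H$ be a $k$-vertex graph. Let $R$ and $B$ be sets, not necessarily disjoint, of at least $q$ vertices each, such that $R$ has no blue $K_k$ and $B$ has no red $K_k$. Then $R\cup B$ contains an $H$-tie whose blue copy lies in $B$ or whose red copy lies in $R$.
\end{lem}

\begin{proof}
By \ref{F:clique} there is a blue clique $Q\subseteq B$ of order $2k$. Sort the at least $2^{4k}$ vertices of $R\setminus Q$ into $2^{2k}$ classes according to their red neighbourhood in $Q$. Some class has at least $2^{2k}\ge r(K_k)$ vertices, and so contains a red clique $R'$ of order $k$. Each vertex of $Q$ sends a single colour to $R'$, so there is a $k$-set $B'\subseteq Q$ such that all edges between $R'$ and $B'$ have the same colour. If this colour is red, take a blue $H$ on $B'$, and a red $H$ with a maximum independent set in $B'$ and its other vertices in $R'$. If it is blue, exchange the roles of the two colours and of $R'$ and $B'$.
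\end{proof}

\section{A tiling lemma}

The following lemma provides a set $P$ which can deal with an arbitrary small set $W$. Each vertex of $W$ either enters a blue tiling or is joined in red to a large fixed subset of $P$. No degree condition is imposed on $W$.

\begin{lem}\label{lem:tiling}
Let $d$ be a positive integer and let $F$ be a graph with $1\le |F|\le k$. Any set $S$ of at least $6q^3d$ vertices with no red $K_k$ has a subset $P$ with the following property. For every set $W$ of at most $d$ vertices outside $P$, we can partition $P\cup W$ into a set $E\subseteq W$, a blue $k$-path $P'\subseteq P$ and blue copies of $F$, so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itm:red} all edges between $E$ and some set $Z\subseteq P'$ of at least $qd$ vertices are red;
\item\label{itm:comp} $E$ contains no blue copy of a connected component of $F$.
\end{enumerate}
\end{lem}

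\begin{proof}
By Lemma~\ref{lem:path}, $S$ contains a blue $2k$-path $P$ on $6qd$ vertices. Let $Y$ be the set of the $3qd$ vertices in its even positions. Given $W$, take a maximal collection of disjoint blue copies of $F$ in $W\cup Y$, each of which meets $W$. Let $E$, $P'$ and $Y'$ consist of the uncovered vertices of $W$, $P$ and $Y$ respectively. No two consecutive vertices of $P$ are covered, so $P'$ is a blue $k$-path in the inherited order. There are at most $d$ copies in the collection, so $|Y'|\ge 3qd-kd\ge 2qd$.

If some $v\in E$ had $q$ blue neighbours in $Y'$, then by \ref{F:clique} they would contain a blue $K_k$. This would give a further blue copy of $F$ through $v$, contrary to maximality. So at most $qd$ vertices of $Y'$ send a blue edge to $E$, and the others form the set $Z$ required in \ref{itm:red}. Likewise, a blue component of $F$ inside $E$ could be completed to a further copy of $F$ using a blue $K_k$ in $Y'$. This proves \ref{itm:comp}.
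\end{proof}

\section{Ramsey numbers of many copies}

We apply Lemma~\ref{lem:tiling} twice, first to prove Theorem~\ref{thm:asym} and then to prove Theorem~\ref{thm:reduction}.

\subsection{The asymmetric problem}

Starting from a critical colouring for one value of $n$, we keep only the set $E$ and replace everything else by a blue clique. Changing the size of this clique gives an equally good colouring for any other large value of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Fix $F\in\cF$ of order $s$. A colouring with no red member of $\cG$ has no red $K_k$. So \ref{F:greedy}, together with the all-blue colouring of $K_{sn-1}$, shows that $sn\le r(\cG,n\cF)<sn+q$ for every $n$. It therefore suffices to prove that
\begin{equation}\label{eq:compare}
r(\cG,n'\cF)\ge r(\cG,n\cF)+s(n'-n)\qquad\text{for all } n,n'\ge q^5,
\end{equation}
since exchanging $n$ and $n'$ then gives equality.

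Take a colouring on $N=r(\cG,n\cF)-1\ge 6q^4$ vertices with no red member of $\cG$ and no blue member of $n\cF$. Let $P$ be given by Lemma~\ref{lem:tiling}, applied to the whole vertex set with $d=q$. By \ref{F:greedy}, the vertices outside $P$ split into blue copies of $F$ and a set $W$ with $|W|<q$. The lemma now yields a partition of all $N$ vertices into a set $E\subseteq W$, a blue $k$-path $P'$ and blue copies of $F$. It also yields a set $Z\subseteq P'$ of at least $q^2$ vertices which is joined to $E$ entirely in red.

Form a new colouring from $E$, with its original colours, by adding a blue clique $Q$ joined to $E$ entirely in red, where
\[ |Q|=N-|E|+s(n'-n). \]
This number is positive because $N\ge sn-1$ and $n'>q>|E|$. The new colouring has $N+s(n'-n)$ vertices, so \eqref{eq:compare} follows once we show that it has no red member of $\cG$ and no blue member of $n'\cF$.

A red member of $\cG$ would use at most $k$ vertices of $Q$ and no edge inside $Q$. Replacing these by distinct vertices of $Z$ would give a red member of $\cG$ in the original colouring, which is impossible.

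Suppose that the new colouring has $n'$ disjoint blue members of $\cF$. Let $F_1,\dots,F_j$ be those which meet $E$, and let $u$ be the number of vertices they use in $Q$. Then $j<q$ and $u\le kq\le |P'|$. The other members lie in $Q$, so $|Q|\ge u+s(n'-j)$, which rearranges to
\begin{equation}\label{eq:rest}
N-|E|-u\ge s(n-j).
\end{equation}
No $F_i$ uses an edge between $E$ and $Q$. We can therefore find disjoint blue copies of $F_1,\dots,F_j$ in the original colouring, by keeping their vertices in $E$ and moving their parts in $Q$ to consecutive intervals at the start of $P'$. The $N-|E|-u$ unused vertices outside $E$ are still partitioned into a blue $k$-path and blue copies of $F$. By \eqref{eq:rest} and \ref{F:cut} they contain $n-j$ disjoint blue copies of $F$. So the original colouring has a blue member of $n\cF$, a contradiction.
\end{proof}

\subsection{The symmetric problem}

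The lower bound in Theorem~\ref{thm:reduction} holds for every $n$. It comes from the construction used for $r(G,nH)$ in \cite[Section 4.1]{bs}.

\begin{prop}\label{prop:lb}
For all graphs $G$ and $H$ with at least one edge and all $n\ge1$,
\[ r(G,nH)\ge n|H|-1+r\big(\cD(G),\cC(H)\big). \]
\end{prop}

\begin{proof}
Colour a set $A$ of $r(\cD(G),\cC(H))-1$ vertices with no red member of $\cD(G)$ and no blue member of $\cC(H)$. Add a blue clique $Q$ of order $n|H|-1$, joined to $A$ in red. A red $G$ would meet $Q$ in an independent set of $G$, so its part in $A$ would contain a member of $\cD(G)$. Each component of a blue $H$ lies within $A$ or within $Q$, and hence within $Q$, which is too small to hold $nH$.
\end{proof}

For the upper bound, we cover almost all vertices by ties, which gives a red and a blue tiling with nearly $n$ copies each. We choose the set $P$ of Lemma~\ref{lem:tiling} among vertices used only by the blue tiling, and apply the lemma to what is left over. If the set $E$ is small, we can complete the blue tiling. If it is large, we can complete the red one.

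\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Since $\cD(nH)=n\cD(H)$, the lower bound is Proposition~\ref{prop:lb} with $G=nH$.

Let $\tau=k-\alpha(H)\ge1$. An $H$-tie has $k+\tau$ vertices, and each of its two copies has $\tau$ vertices outside the other. The least order of a member of $\cD(H)$ is $\tau$, and every member of $\cC(H)$ has an edge. So Theorem~\ref{thm:asym}, with the colours exchanged, gives an integer $0\le b<q$ such that
\begin{equation}\label{eq:linear}
r\big(m\cD(H),\cC(H)\big)=\tau m+b\qquad\text{for all } m\ge q^5.
\end{equation}
Let $n\ge q^{11}$, and suppose for a contradiction that some colouring on a set $V$ of $N=(k+\tau)n+b-1$ vertices has no monochromatic $nH$.

\begin{claim*}
After possibly exchanging the colours, there are $n-q^5$ disjoint $H$-ties such that the blue copies of some $q^{10}$ of them lie in a common set with no red $K_k$.
\end{claim*}

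\begin{proof}
Suppose we have $n-x$ disjoint ties, where $1\le x\le n$. There are at least $(k+\tau)x-1$ vertices outside them, and these contain no monochromatic $xH$. Deleting from these vertices a maximal collection of disjoint blue copies of $H$ leaves a set $R$ with no blue $K_k$, where
\[ |R|\ge (k+\tau)x-1-k(x-1)\ge x. \]
Deleting red copies instead leaves a set $B$ with no red $K_k$ and $|B|\ge x$. By Lemma~\ref{lem:tie} we can thus add another tie whenever $x\ge q$. So it is enough to find the $q^{10}$ special ties.

Take the sets $R$ and $B$ obtained for $x=n$. As $n\ge 2k\cdot 2q^{10}+q$, we can apply Lemma~\ref{lem:tie} repeatedly to their unused vertices and obtain $2q^{10}$ disjoint ties. At least half of these have their blue copy in $B$, or at least half have their red copy in $R$. In the second case we exchange the colours.
\end{proof}

Fix these $n-q^5$ ties. Let $U$ be the vertex set of all their blue copies, and let $U_0\subseteq U$ be the vertex set of the $q^{10}$ special blue copies. Since $\tau\ge1$, there is a set $S\subseteq U_0$ of $q^{10}\ge 6q^3\cdot q^6$ vertices which avoids the red copies of all the ties. Let $P\subseteq S$ be given by Lemma~\ref{lem:tiling} with $d=q^6$ and $F=H$. Applying \ref{F:greedy} to $U_0\setminus P$, we obtain a partition of $U$ into $P$, a set $L$ with $|L|<q$, and blue copies of $H$.

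Of the red copies of our ties, keep only those which avoid $L$. Write their number as $n-m$, so that $q^5\le m<q^5+q$. Let $X$ be the set of their vertices outside $U$, so that $|X|=\tau(n-m)$, and put
\[ W=L\cup\big(V\setminus(U\cup X)\big). \]
Then $V$ is partitioned into $X$, $W$, $P$ and blue copies of $H$, and the $n-m$ red copies we kept avoid $P\cup W$. Moreover,
\[ |W|=|L|+N-k(n-q^5)-\tau(n-m)=|L|+kq^5+\tau m+b-1\le 4kq^5\le q^6. \]
So we may apply the property of $P$ to $W$. Let $E\subseteq W$ and $Z\subseteq P$ be the resulting sets.

Now $V\setminus(X\cup E)$ is partitioned into a blue $k$-path and blue copies of $H$. As there is no blue $nH$, \ref{F:cut} shows that this set has at most $kn-1$ vertices. Hence
\[ |E|\ge N-(kn-1)-\tau(n-m)=\tau m+b. \]
By Lemma~\ref{lem:tiling}\ref{itm:comp}, $E$ contains no blue member of $\cC(H)$, so by \eqref{eq:linear} it contains $m$ disjoint red members of $\cD(H)$. By Lemma~\ref{lem:tiling}\ref{itm:red}, all edges between $E$ and $Z$ are red and $|Z|\ge q^7\ge km$. Placing the missing independent sets disjointly in $Z$, we obtain $m$ disjoint red copies of $H$ inside $P\cup W$. Together with the $n-m$ red copies we kept, they form a red $nH$, a contradiction.
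\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge 2^{55k}$, Theorem~\ref{thm:reduction} and \eqref{eq:linear} give $r(nH)=(2k-\alpha(H))n+b-1$, where $b$ depends only on $H$.
\end{proof}

\section{Concluding remarks}

The two explicit formulas of \cite{bs} follow as well. Let $G$ and $H$ have at least one edge and at most $k$ vertices each, and let $n\ge 2^{25k}$. Consider the partition in the proof of Theorem~\ref{thm:asym} with $\cG=\{G\}$ and $\cF=\{H\}$. By \ref{F:cut}, at most $n|H|-1$ vertices lie outside $E$. By the two parts of Lemma~\ref{lem:tiling}, $E$ contains no red member of $\cD(G)$ and no blue member of $\cC(H)$. Together with Proposition~\ref{prop:lb}, this gives
\[ r(G,nH)=n|H|-1+r\big(\cD(G),\cC(H)\big). \]
Applying this with $G=K_k$ and $H=K_{k-1}$, and then using Theorem~\ref{thm:reduction}, we recover $r(nK_k)=(2k-1)n+r(K_{k-1})-2$ for $k\ge3$ and $n\ge 2^{55k}$.

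We have not tried to optimise the constant $55$. Since the argument relies on monochromatic cliques of order $k$, its threshold is exponential even when $H$ is sparse. In particular, it does not recover the bounds of \cite{st}, and it does not answer the question raised in \cite{bs} of whether a threshold of order $r(H)$ suffices.

\end{document}
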